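\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
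\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\qsp}{q_{\mathrm{SP}}}
\newcommand{\qmc}{q_{\mathrm{mc}}}
\newcommand{\qf}{q_{\mathrm F}}

\begin{document}

\title[Packing estimates and Fourier type]{Packing estimates for vector-valued wave packets and Fourier type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best exponent in the single tile packing property, the Bessel type inequality behind the recent proof of Carleson's theorem in UMD spaces. For every Banach space it is the maximum of the martingale cotype index and the conjugate of the Fourier type index. Shakhmurov and Shahmurov asked whether this formula holds with Rademacher type in place of Fourier type. We show that it does not, and we find all values the exponent can take for prescribed type and martingale cotype. As an application we obtain the optimal range of exponents, up to the endpoint, in a smooth Rubio de Francia inequality for superreflexive spaces.
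\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a scalar function with $|f|\le\one_F$, and let $\cU$ be a suitably disjoint family of tiles $I_u\times\omega_u$ in the phase plane on each of which $f$ has size at least $\lambda$. Orthogonality then gives the estimate
\begin{equation}\label{eq:intro}
\sum_{u\in\cU}|I_u|\lesssim\lambda^{-q}|F|
\end{equation}
with $q=2$. Estimates of this kind play a basic role in
\begin{itemize}
\item the pointwise convergence of Fourier series \cite{LT00},
\item the theory of the bilinear Hilbert transform \cite{LT97},
\item Littlewood--Paley theory for arbitrary intervals \cite{RdF}.
\end{itemize}
If $f$ takes values in a Banach space $X$, a substitute for orthogonality is needed. In \cite{AU,HL} it comes from the assumption that $X$ is an interpolation space with a Hilbert endpoint. This assumption was recently removed by Chang, Jiao, Os\k{e}kowski and Wu \cite{CJOW} for Walsh series and by Di Plinio \cite{DP} for Fourier series. Di Plinio calls \eqref{eq:intro} the single tile packing property $\SP_q$. He proves that every UMD space has it for some $q<\infty$ and deduces Carleson's theorem. His argument rests on Clarkson's inequality for an equivalent norm, and the resulting $q$ depends on the constant in the modulus of convexity as well as on its power type.

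Shakhmurov and Shahmurov \cite{SS} then showed that $\SP_q$ holds for some finite $q$ if and only if $X$ is superreflexive. They left the best exponent $\qsp(X)$ open, and asked in \cite[Section 5.6]{SS} whether
\begin{equation}\label{eq:conj}
\qsp(X)=\max\{\qmc(X),\,p(X)'\}
\end{equation}
for all superreflexive $X$. Here $\qmc(X)$ is the martingale cotype index and $p(X)$ is the type index. They prove \eqref{eq:conj} for Banach lattices and for the Kalton--Peck space.

In this paper we answer this question in the negative and find the correct formula. Our main result is that for every Banach space
\[
\qsp(X)=\max\{\qmc(X),\,\qf(X)\},
\]
where $\qf(X)$ is the infimum of all $q$ such that $X$ has Fourier type $q'$ (see Theorem \ref{thm:packing}). Thus the exponent is already detected by two simple configurations of tiles, those of a single scale and those around a single frequency. We also show that for $p(X)=p$ and $\qmc(X)=q$ the finite values $s$ of $\qsp(X)$ which occur are exactly those with
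\[
\frac1{p'}+\frac1q-\frac12\le\frac1s\le\min\Big\{\frac1{p'},\frac1q\Big\}
\]
(see Theorem \ref{thm:range}). Each of them occurs for a UMD space. For instance, there are UMD spaces of type $4/3$ and cotype $4$ with arbitrarily large packing exponent, whereas \eqref{eq:conj} predicts the value $4$.

The proof of the formula is an induction on the number of tiles above a point (see Proposition \ref{prop:main}). We select a few frequencies near which the tiles accumulate and condition $f$ on noisy observations of the corresponding exponentials. The conditional expectations have their spectrum near a generalized arithmetic progression, which involves only few scales (see Lemma \ref{lem:progression}). Their differences are controlled by martingale cotype, and Fourier type splits these differences into pieces which meet fewer tiles. Some of the devices are borrowed. Conditioning on $\sigma$-algebras generated by structured functions is standard in additive combinatorics (see e.g.\ \cite{GT}), the dyadic splitting is that of Rademacher and Menshov, and the random priorities are those of randomized search trees \cite{SA}.

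As applications we describe when \eqref{eq:conj} is forced by the indices of $X$, and we characterize a Rubio de Francia inequality with smooth cut-offs, without assuming UMD.

\section{Preliminaries}

We refer to \cite{HNVW1,HNVW2,Pis} for type, cotype, martingales and UMD spaces, and to \cite{GKKT} for Fourier type. All Banach spaces are complex and nonzero. We write $\|\cdot\|_q$ for the norm of $L^q(\R;X)$, put $\lb t\rb=(1+t^2)^{1/2}$, and let $aI$ be the interval concentric with $I$ of length $a|I|$. The Fourier multiplier $T_m$ is normalized by $T_me^{i\xi\cdot}=m(\xi)e^{i\xi\cdot}$. The \emph{spectrum} of a function is the support of its distributional Fourier transform. The circle $\T=\R/2\pi\Z$ carries normalized measure.

Let $q\in[2,\infty)$. The space $X$ has \emph{Fourier type $q'$} if
\[
\|\hat g\|_{\ell^q(\Z;X)}\lesssim\|g\|_{L^{q'}(\T;X)},
\]
and it has \emph{martingale cotype $q$} if all finite $X$-valued martingales satisfy
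\[
\sum_{k=1}^n\E\|f_k-f_{k-1}\|^q\lesssim\E\|f_n\|^q .
\]
We let $\qf(X)$, $\qmc(X)$ and $q(X)$ be the infimum of all $q$ for which $X$ has Fourier type $q'$, martingale cotype $q$ and cotype $q$, respectively, where $\inf\emptyset=\infty$. The supremum of all $p$ for which $X$ has type $p$ is denoted by $p(X)$.

\begin{facts}\label{facts}
We will need the following known results.
\begin{enumerate}[(a)]
\item Fourier type $q'$ and martingale cotype $q$ are preserved if $q$ is increased. The former implies type $q'$ and cotype $q$, and the latter implies cotype $q$. A UMD space of cotype $q$ has martingale cotype $q$.
\item For $r\in(1,\infty)$, the spaces $\ell^r$ and $\ell^2(\ell^r)$ are UMD and have type $r\wedge2$, martingale cotype $r\vee2$ and Fourier type $r\wedge r'$. Their indices $p$, $q$ and $\qf$ are $r\wedge 2$, $r\vee 2$ and $r\vee r'$.
\item UMD, type, martingale cotype and Fourier type pass to complex interpolation spaces. The reciprocals of the exponents interpolate linearly.
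\item If $X$ has type $p>1$ and cotype $q$, then $X^*$ has type $q'$ and cotype $p'$. By \cite{KRT}, every $n$-dimensional subspace of $X^*$ is then within Banach--Mazur distance $Cn^{1/p-1/q}$ of $\ell^2_n$.
\item The space $X$ has martingale cotype $q$ if and only if for every $\psi\in C^\infty_c(\R\setminus\{0\})$,
\[
\sum_{j\in\Z}\|T_{\psi(2^{-j}\cdot)}g\|_q^q\lesssim\|g\|_q^q
\]
(see \cite[Lemma 4.1]{SS}, and \cite{MTX} for the Poisson semigroup version).
\end{enumerate}
\end{facts}

A \emph{dyadic grid} consists of nested partitions of $\R$ into half-open intervals of length $2^k$, $k\in\Z$. Consider a finite family of intervals from one grid, with repetitions allowed, and enumerate it so that the lengths do not increase. The \emph{rank} of a member is the number of members, up to and including itself, which contain it. The members containing a given point have ranks $1,2,\dots$, and members of equal rank are disjoint. The largest rank is the \emph{height} of the family. A \emph{dyadic block} is a set of integers of the form $\{i2^j,\dots,(i+1)2^j-1\}$. Every interval of integers in $[1,N]$ is a disjoint union of $O(\log N)$ dyadic blocks.

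\section{General results for wave packets and Fourier type}

The first lemma is the standard way to use Fourier type at a single scale.

\begin{lemma}\label{lem:equal}
Assume $X$ has Fourier type $q'$ and let $\theta\in C_c^\infty(\R)$. Put $\theta_{L,k}=T_{\theta(\cdot/L-k)}$. Then, uniformly in $L>0$,
\[
\sum_{k\in\Z}\|\theta_{L,k}g\|_q^q\lesssim\|g\|_q^q .
\]
\end{lemma}

\begin{proof}
If $\eta$ is the convolution kernel of $T_\theta$, then
\[
\theta_{L,k}g(x)=\int_\R g(x-y/L)\eta(y)e^{iky}\,dy .
\]
Up to a constant, these are the Fourier coefficients of the periodization $G_x$ of $y\mapsto g(x-y/L)\eta(y)$. The periodization of $|\eta|$ is bounded and $q'\le q$, so H\"older's inequality gives
\[
\sum_k\|\theta_{L,k}g(x)\|^q\lesssim\|G_x\|_{L^q(\T;X)}^q\lesssim\int_\R\|g(x-y/L)\|^q|\eta(y)|\,dy .
\]
It remains to integrate over $x$.
\end{proof}

Next we show that Fourier type can be tested on bounded functions. Self-improvements of this kind go back to Bourgain \cite{Bou82,Bou88}. We include a proof of the version needed here.

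\begin{lemma}\label{lem:weak}
Let $s\in[2,\infty)$ and assume that for all $g\in L^\infty(\T;X)$ and $\lambda>0$,
\begin{equation}\label{eq:count}
\#\{k\in\Z:\|\hat g(k)\|>\lambda\}\lesssim\lambda^{-s}\|g\|_\infty^s .
\end{equation}
Then $X$ has Fourier type $t'$ for every $t>s$.
\end{lemma}

\begin{proof}
Fix $t>s$. Then $\|\hat g\|_{\ell^t}\lesssim\|g\|_\infty$. By duality, all polynomials $G(y)=\sum_kx_k^*e^{iky}$ with coefficients in $X^*$ satisfy
\begin{equation}\label{eq:L1}
\|G\|_{L^1(\T;X^*)}\lesssim\|(x_k^*)\|_{\ell^{t'}} .
\end{equation}
Normalize $\|(x_k^*)\|_{\ell^{t'}}=1$, and let $n\ge1$ and $\alpha\in[0,1)$. Write $k\alpha\equiv(j_k+\beta_k)/n$ modulo $1$, with $j_k\in\{0,\dots,n-1\}$ and $\beta_k\in[0,1)$. For $0\le l<n$, Taylor expansion gives
\[
G(y+2\pi l\alpha)=\sum_{j=0}^{n-1}e^{2\pi ijl/n}\sum_{\nu\ge0}\frac{(2\pi il/n)^\nu}{\nu!}\sum_{k:\,j_k=j}\beta_k^\nu x_k^*e^{iky}.
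\]
Applying \eqref{eq:L1} to the inner sums we obtain
\begin{equation}\label{eq:max}
\int_\T\max_{0\le l<n}\|G(y+2\pi l\alpha)\|\,dy\lesssim\sum_{j=0}^{n-1}\Big(\sum_{k:\,j_k=j}\|x_k^*\|^{t'}\Big)^{1/t'}\le n^{1/t}.
\end{equation}
Suppose that $\{\|G\|>\lambda\}$ has measure $\mu>0$, and take $n=\lceil1/\mu\rceil$. If $y$ and $\alpha$ are independent and uniform, then the points $y+2\pi l\alpha$ are uniform and pairwise independent. By the second moment method, one of them lies in $\{\|G\|>\lambda\}$ with probability at least $n\mu/(1+n\mu)\ge\frac12$. Hence \eqref{eq:max} gives $\lambda\lesssim\mu^{-1/t}$.

So $(x_k^*)\mapsto G$ maps $\ell^{t'}(X^*)$ into $L^{t,\infty}(\T;X^*)$. It also maps $\ell^1(X^*)$ into $L^\infty(\T;X^*)$. By the Marcinkiewicz theorem it maps $\ell^{r'}(X^*)$ into $L^r(\T;X^*)$ for all $r>t$. By duality $X$ has Fourier type $r'$, and $t>s$ was arbitrary.
\end{proof}

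In the rest of this section $X$ has Fourier type $q'$ and martingale cotype $q$. We fix a dyadic grid and constants $(C_M)_{M\ge1}$. A \emph{packet} $P$ consists of a dyadic interval $Q_P$, a compact interval $\omega_P$, and a Schwartz function $\varphi_P$ with spectrum in $\omega_P$. For $N\ge2$, a finite family $\cP$ of packets is called an \emph{$N$-system} if
\begin{enumerate}[(P1)]
\item $1\le|Q_P||\omega_P|\le N$;
\item $|\varphi_P|\le|Q_P|^{-1}$ and $\|\varphi_P\|_{L^1(\R\setminus Q_P)}\le C_MN^{-M}$ for all $M$;
\item the rectangles $Q_P\times3\omega_P$ are pairwise disjoint;
\item the height of $(Q_P)_{P\in\cP}$ is at most $N$.
\end{enumerate}
The rank of a packet and the height of a system refer to the intervals $Q_P$. For $f\in L^\infty(\R;X)$ we write
\[
f_P=\int_\R f\,\overline{\varphi_P},\qquad[f]_\cP=\sum_{P\in\cP}|Q_P|\,\|f_P\|^q,\qquad|\cP|=\sum_{P\in\cP}|Q_P|,
\]
and $U=\bigcup_PQ_P$. Note that $f_P=0$ if the spectrum of $f$ does not meet $\omega_P$. By (P2) and Jensen's inequality, an $N$-system of height at most $n$ satisfies
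\begin{equation}\label{eq:trivial}
[f]_\cP\lesssim n\|\one_Uf\|_q^q+N^{-M}\|f\|_\infty^q|\cP|
\end{equation}
for every $M$. Here and below the constants may depend on $X$, $q$, $M$ and the sequence in (P2), but not on $N$, $\cP$ or $f$. Our aim is to replace the factor $n$ by $N^\eps$. We first do better than this for functions with a special spectrum.

\begin{lemma}\label{lem:progression}
Let $\xi_1,\dots,\xi_r\in\R$, $R\ge2$, $L>0$ and
\[
\Gamma=\Big\{\sum_{i=1}^rn_i\xi_i+\eta:\ n_i\in\Z,\ |n_i|\le R,\ |\eta|\le RL\Big\}.
\]
Let $\cP$ be an $N$-system with $|\omega_P|\ge L$ for all $P$. If $g\in L^q\cap L^\infty$ has spectrum in $\Gamma$, then for every $M$,
\[
[g]_\cP\lesssim(r+1)^2\log R\ \|g\|_q^q+N^{-M}\|g\|_\infty^q|\cP| .
\]
\end{lemma}

\begin{proof}
Call $j\ge1$ \emph{active} if $\Gamma-\Gamma$ meets $[2^{j-1}L,2^jL)$. If there are at least $2m-1$ active integers, we find $\gamma_1,\dots,\gamma_m\in\Gamma-\Gamma$ with $\gamma_1\ge L$ and $\gamma_{i+1}\ge2\gamma_i$. Their $2^m$ subset sums are $L$-separated and lie in a union of at most $(4mR+1)^r$ intervals of length $4mRL$. Thus $2^m\le(5mR)^{r+1}$. It follows that there are $O((r+1)^2\log R)$ active integers.

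We may assume that every $\omega_P$ meets $\Gamma$. Let $j=j(P)\ge0$ be minimal with $\operatorname{diam}(\omega_P\cap\Gamma)<2^jL$. This diameter belongs to $\Gamma-\Gamma$, so $j$ is zero or active, and in both cases $|\omega_P|\ge2^{j-1}L$. Choose $k=k(P)\in\Z$ with $\omega_P\cap\Gamma\subseteq2^jL[k,k+2]$. If $\theta\in C_c^\infty(\R)$ equals one near $[0,2]$, then
\[
g_P=(\theta_{2^jL,k}\,g)_P .
\]
For given $j$ and $k$, each of the corresponding intervals $\omega_P$ contains one of the five points $2^jL(k+i/2)$, $0\le i\le4$. By (P3) these packets form a system of height at most $5$. We apply \eqref{eq:trivial} to it, sum over $k$ using Lemma \ref{lem:equal}, and then sum over $j$.
\end{proof}

The following estimate is the main step of the paper.

\begin{proposition}\label{prop:main}
Assume $X$ has Fourier type $q'$ and martingale cotype $q$. For all $\eps>0$ and $M\ge1$, every $N$-system $\cP$ and every $f\in L^\infty(\R;X)$ satisfy
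\begin{equation}\label{eq:main}
[f]_\cP\lesssim_{\eps,M}N^\eps\|\one_Uf\|_q^q+N^{-M}\|f\|_\infty^q|\cP| .
\end{equation}
\end{proposition}

\begin{proof}
Let $H(a,b)$ be the assertion that for every $M$, the estimate \eqref{eq:main} holds with $N^b$ in place of $N^\eps$ for all $N$-systems of height at most $N^a$. Fix $\eps\in(0,\frac12)$. By \eqref{eq:trivial} we have $H(\eps,5\eps)$. We will prove that for $\eps\le a<1$ and $b'>b\ge5\eps$,
\[
H(a,b)\ \Longrightarrow\ H(a+\eps,b').
\]
Finitely many applications of this give $H(1,6\eps)$, which suffices.

So assume $H(a,b)$ and let $\cP$ have height at most $N^{a+\eps}$. By \eqref{eq:trivial} we may suppose that $N$ is large. By (P2) and homogeneity we may suppose that $f=\one_Uf$ and $\|f\|_\infty\le1$. Put
\[
n=\lfloor N^a\rfloor-1,\qquad K=\lceil N^{a+\eps}/n\rceil\le3N^\eps,\qquad\delta=N^{-M'} .
\]
We use (P2), \eqref{eq:trivial}, Lemma \ref{lem:progression} and $H(a,b)$ with $M'$ in place of $M$. The symbol $\cE$ stands for terms which are $\lesssim N^c\delta|\cP|$, with $c\ge0$ depending only on $q$. These are admissible in \eqref{eq:main} once we take $M'=M+c$.

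\emph{Step 1: Generations and anchors.}
For $0\le w\le K$, let $\cP_w$ be the set of packets with rank in $(wn,(w+1)n]$, and let $\cS_w$ be the set of intervals $Q_P$ of rank $wn+1$. The intervals in $\cS_w$ are disjoint. Those in $\cS_0$ cover $U$, and $\cS_K$ is empty. Every interval in $\cS_{w+1}$, and every $Q_P$ with $P\in\cP_w$, lies in an interval of $\cS_w$. If $P$ has rank at most $wn$, then $Q_P$ contains each $Q\in\cS_w$ that it meets. An interval which belongs to several $\cS_w$ is treated separately for each $w$.

For $Q\in\cS_w$, let $\cC_Q$ consist of the $wn$ packets of rank at most $wn$ with $Q_P\supseteq Q$. By (P3) their frequency intervals are disjoint. List these from left to right, and call the centres of the $n$-th, $2n$-th, \dots, $wn$-th interval the \emph{anchors} of $Q$. Then
\begin{equation}\label{eq:anchor}
\begin{gathered}
\text{an interval which contains no anchor of $Q$}\\
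\text{meets $\omega_P$ for at most $n+1$ packets $P\in\cC_Q$.}
\end{gathered}
\end{equation}

\emph{Step 2: A martingale.}
Let $\kappa\ge0$ be a Schwartz function with integral one and spectrum in $[-1,1]$. For $Q\in\cS_w$ put $L_Q=(\delta|Q|)^{-1}$. The \emph{observations} of $Q$ are the functions
\[
Y=x+\delta V/L_Q,\qquad Z_\xi=\xi x+\delta V_\xi\pmod{2\pi}\quad(\xi\text{ an anchor of }Q)
\]
on $Q\times\Omega$. Here all the variables $V$ and $V_\xi$, for all $w$ and $Q$, are independent random variables with density $\kappa$ on a probability space $\Omega$.

We define a $\sigma$-algebra $\cG_w$ on $U\times\Omega$ as follows. It contains the sets $Q\times\Omega$ with $Q\in\cS_w$, and all measurable sets in the complement of their union. On $Q\times\Omega$ it is generated by the observations of the $w+1$ intervals from $\cS_0,\dots,\cS_w$ which contain $Q$. These $\sigma$-algebras increase with $w$. Let
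\[
\Phi_w=\E(f\mid\cG_w),\qquad F_w(x)=\int_\Omega\Phi_w(x,\cdot)\,d\mathbb P ,
\]
and extend $F_w$ by zero. Then $\|F_w\|_\infty\le1$, $\|F_w\|_q\le\|f\|_q$ and $F_K=f$. By martingale cotype and Jensen's inequality,
\begin{equation}\label{eq:cotype}
\sum_i\|F_{w_{i+1}}-F_{w_i}\|_q^q\lesssim\|f\|_q^q\qquad\text{whenever }w_1<w_2<\dots .
\end{equation}
For the packets in $\cP_w$ we use the decomposition
\begin{equation}\label{eq:three}
f=F_w+(F_{w+1}-F_w)+(F_K-F_{w+1}).
\end{equation}

\emph{Step 3: The first two terms.}
Each $\cP_w$ has height at most $n$. Hence $H(a,b)$ and \eqref{eq:cotype} give
\begin{equation}\label{eq:second}
\sum_w[F_{w+1}-F_w]_{\cP_w}\lesssim N^b\|f\|_q^q+\cE .
\end{equation}

Next fix $Q\in\cS_w$. On $Q\times\Omega$ we have $\Phi_w=\Psi(z)$, where $z$ is the vector of observations generating $\cG_w$ and $\|\Psi\|\le1$. Let $\pi(z,x)$ be the density of $z$ for given $x$. It is a product of translated dilates of $\kappa$ and of their periodizations, and it is defined for all $x\in\R$. So
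\[
G(x)=\int\Psi(z)\pi(z,x)\,dz
\]
is defined on $\R$, is bounded by one, and agrees with $F_w$ on $Q$.

As a function of $x$, the factor of $\pi$ belonging to an observation $Y$ has spectrum in $[-L_Q/\delta,L_Q/\delta]$. By Poisson summation, the factor belonging to $Z_\xi$ has spectrum in $\{l\xi:l\in\Z,\ |l|\le1/\delta\}$. Let $\chi$ be the convolution of $\one_Q$ with $L_Q\kappa(L_Q\,\cdot)$. Then $g=\chi G$ has spectrum in a set $\Gamma$ as in Lemma \ref{lem:progression}, with
\[
r\le K^2,\qquad R=2K\delta^{-2},\qquad L=|Q|^{-1}.
\]
Moreover, $\|g-\one_QF_w\|_q^q\le\|\chi-\one_Q\|_1\lesssim\delta|Q|$.

The packets $P\in\cP_w$ with $Q_P\subseteq Q$ satisfy $|\omega_P|\ge L$ by (P1). For these we estimate $g$ by Lemma \ref{lem:progression}, the difference $\one_QF_w-g$ by \eqref{eq:trivial}, and $\one_{\R\setminus Q}F_w$ by (P2). We sum over $Q$ and $w$, using $\sum_{Q\in\cS_w}|Q|\le|\cP|$, and find
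\begin{equation}\label{eq:first}
\sum_w[F_w]_{\cP_w}\lesssim K^5\log N\,\|f\|_q^q+\cE .
\end{equation}

\emph{Step 4: Splitting into bands.}
For the third term in \eqref{eq:three}, fix $1\le v<v'\le K$. Put $h=F_{v'}-F_v$ and $\cP_{<v}=\cP_0\cup\dots\cup\cP_{v-1}$. In Steps 4--6 we prove that
\begin{equation}\label{eq:block}
[h]_{\cP_{<v}}\lesssim(\log N)^{2q}N^b\|h\|_q^q+\cE .
\end{equation}
The function $h$ is bounded by $2$ and vanishes outside the intervals of $\cS_v$. Let $\theta\in C_c^\infty(-1,1)$ satisfy $\sum_k\theta(\cdot-k)=1$. A \emph{band} is a pair $B=(Q,k)$ with $Q\in\cS_v$ and $k\in\Z$. We put $Q_B=Q$ and $h_B=\theta_{L_Q,k}(\one_Qh)$. The decay of the kernel and Lemma \ref{lem:equal} give
\begin{equation}\label{eq:bands}
\|h_B\|_\infty\lesssim1,\qquad\|\one_{\R\setminus Q_B}h_B\|_1\lesssim\delta|Q_B|,\qquad\sum_B\|h_B\|_q^q\lesssim\|h\|_q^q .
\end{equation}
We call $B=(Q,k)$ \emph{light} if $L_Q[k-20,k+20]$ contains no anchor of $Q$. We claim that
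\begin{equation}\label{eq:heavy}
\|h_B\|_1\lesssim\delta|Q_B|\qquad\text{if $B$ is not light.}
\end{equation}
Indeed, write $L=L_Q$ and let $\xi$ be an anchor with $|\xi-kL|\le20L$. For fixed $x$,
\[
h_B(x)=\E\int_Q(\Phi_{v'}-\Phi_v)(y)\,e^{-i\xi y}\rho(y)\,dy,
\]
where $|\rho(y)|+L^{-1}|\rho'(y)|\lesssim L\lb L(x-y)\rb^{-2}$. Let $Y$ and $Z_\xi$ be the observations of $Q$, evaluated at $y$. The function $\one_Qe^{-iZ_\xi}\rho(Y)$ is $\cG_v$-measurable, so its integral against $\Phi_{v'}-\Phi_v$ vanishes. Since $\kappa$ has moments of all orders,
\[
\E\big|e^{-i\xi y}\rho(y)-e^{-iZ_\xi}\rho(Y)\big|\lesssim\delta L\lb L(x-y)\rb^{-2}.
\]
Integrating over $y\in Q$ and $x\in\R$ we obtain \eqref{eq:heavy}.

A packet $P$ and a band $B=(Q,k)$ are \emph{incident} if $P\in\cC_Q$ and $\omega_P$ meets $L_Q[k-1,k+1]$. For $P\in\cC_Q$ we have $|\omega_P|\le N/|Q|\le L_Q$. Thus $P$ is incident to at most four bands over $Q$, and $(h_B)_P=0$ for the other bands over $Q$. By (P2) and \eqref{eq:heavy}, for $P\in\cP_{<v}$,
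\begin{equation}\label{eq:light}
h_P=\sum_{B\text{ light, incident to }P}(h_B)_P+O(\delta).
\end{equation}

\emph{Step 5: Regrouping the light bands.}
Give the packets independent priorities, uniformly distributed in $[0,1]$. Let $B$ be a light band. The packets incident to $B$ have distinct ranks. For $i\le N$, let $P(B,i)$ be the packet of highest priority among those of rank at most $i$ which are incident to $B$, provided there is one. The map $i\mapsto P(B,i)$ is constant on consecutive intervals of integers. Their number is the number of records in an i.i.d.\ sequence of length at most $N$, so its expectation is $O(\log N)$. Split each of these intervals into $O(\log N)$ dyadic blocks $\beta$. We say that $B$ \emph{carries the label} $(P',\beta)$ for each such block, where $P'$ is the value of $P(B,\cdot)$ on $\beta$. The expected number of labels carried by $B$ is $O((\log N)^2)$.

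For a label $\tau=(P',\beta)$ put
\[
g_\tau=\sum_{B\text{ carries }\tau}\one_{Q_B}h_B .
\]
All bands in this sum are incident to $P'$, so at most four of them lie over the same interval. By \eqref{eq:bands},
\begin{equation}\label{eq:labels}
\|g_\tau\|_\infty\lesssim1,\qquad\E\sum_\tau\|g_\tau\|_q^q\lesssim(\log N)^2\|h\|_q^q ,
\end{equation}
where the expectation is now over the priorities.

For $P\in\cP_{<v}$, let $T(P)$ be the set of labels $(P',\beta)$ such that $\beta$ contains the rank of $P$ and some light band incident to $P$ carries $(P',\beta)$. Each light band incident to $P$ carries exactly one label from $T(P)$. Moreover, (P2) and \eqref{eq:bands} give
\[
(g_\tau)_P=\sum_{B\text{ carries }\tau,\text{ incident to }P}(h_B)_P+O(\delta).
\]
Here the bands with $Q_B\cap Q_P=\emptyset$ are absorbed in the error, and those with $Q_B\subseteq Q_P$ which are not incident to $P$ have $(h_B)_P=0$. Together with \eqref{eq:light} this yields
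\begin{equation}\label{eq:regroup}
h_P=\sum_{\tau\in T(P)}(g_\tau)_P+O\big(\delta(1+\#T(P))\big).
\end{equation}

To estimate $\#T(P)$, list from left to right the frequency intervals of the packets $P''$ with $Q_{P''}\supseteq Q_P$ and rank at most that of $P$. If $B$ is incident to $P$, then the members of this list which are incident to $B$ are consecutive and include $P$. So if $(P',\beta)\in T(P)$, then $P'$ has the highest priority among the members between $P$ and $P'$. The expected number of such $P'$ is at most $2\sum_{i\le N}1/i$, and there are $O(\log N)$ choices for $\beta$. Hence $\E\#T(P)\lesssim(\log N)^2$, and always $\#T(P)\lesssim N\log N$.

By Markov's inequality, $\#T(P)\le C(\log N)^2$ with probability at least $\frac12$. On this event we apply H\"older's inequality to \eqref{eq:regroup}. Since $h_P$ does not depend on the priorities, we conclude that
\begin{equation}\label{eq:holder}
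[h]_{\cP_{<v}}\lesssim(\log N)^{2q-2}\,\E\sum_\tau[g_\tau]_{\cP(\tau)}+\cE,
\end{equation}
where $\cP(\tau)=\{P\in\cP_{<v}:\tau\in T(P)\}$.

\emph{Step 6: The estimate for one label.}
Fix the priorities and a label $\tau=(P',\beta)$, and let $\xi$ be the centre of $\omega_{P'}$. The packets of $\cP(\tau)$ with $\xi\in3\omega_P$ form a system of height at most one, to which \eqref{eq:trivial} applies. The other packets satisfy $\operatorname{dist}(\xi,\omega_P)\ge|\omega_P|$. We divide them into classes $\cP(\tau,j)$, $j\in\Z$, according to
\[
2^j\le\operatorname{dist}(\xi,\omega_P)<2^{j+1}.
\]
For $P\in\cP(\tau,j)$ we have $\omega_P\subseteq\{\eta:2^j\le|\eta-\xi|\le2^{j+2}\}$. Let $\psi\in C_c^\infty(\R\setminus\{0\})$ equal one near $\{1\le|\eta|\le4\}$, and put $g_{\tau,j}=T_{\psi(2^{-j}(\cdot-\xi))}g_\tau$. Then $(g_\tau)_P=(g_{\tau,j})_P$ for $P\in\cP(\tau,j)$. Also $\|g_{\tau,j}\|_\infty\lesssim1$, and Facts \ref{facts}(e) give $\sum_j\|g_{\tau,j}\|_q^q\lesssim\|g_\tau\|_q^q$.

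We claim that $\cP(\tau,j)$ has height at most $n+1\le N^a$. Consider the packets of $\cP(\tau,j)$ above a given point, and let $P$ be the one of largest rank. There is a light band $B=(Q,k)$ which carries $\tau$ and is incident to $P$. Since $Q\subseteq Q_P$, all the packets under consideration belong to $\cC_Q$. Both $P'$ and $P$ are incident to $B$, so $|\xi-kL_Q|\le2L_Q$ and $2^j\le3L_Q$. Therefore the frequency intervals of all these packets lie in $L_Q[k-14,k+14]$. This interval contains no anchor of $Q$, and the claim follows from \eqref{eq:anchor}.

We may thus apply $H(a,b)$ to each $\cP(\tau,j)$ and $g_{\tau,j}$. Summing over $j$ gives
\[
[g_\tau]_{\cP(\tau)}\lesssim N^b\|g_\tau\|_q^q+\delta|\cP(\tau)| .
\]
Since $\sum_\tau|\cP(\tau)|\lesssim N\log N\,|\cP|$, the estimate \eqref{eq:block} follows from \eqref{eq:labels} and \eqref{eq:holder}.

\emph{Step 7: Conclusion.}
Split $\{w+1,\dots,K-1\}$ into $O(\log N)$ dyadic blocks $\{v,\dots,v'-1\}$. Then $F_K-F_{w+1}$ is the sum of the corresponding differences $F_{v'}-F_v$, and $\cP_w\subseteq\cP_{<v}$ for each of them. We apply H\"older's inequality and \eqref{eq:block}, and then \eqref{eq:cotype} to the blocks of each fixed length. This gives
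\[
\sum_w[F_K-F_{w+1}]_{\cP_w}\lesssim(\log N)^{3q}N^b\|f\|_q^q+\cE .
\]
Since $K^5\lesssim N^{b}$, this estimate together with \eqref{eq:three}, \eqref{eq:second} and \eqref{eq:first} proves $H(a+\eps,b')$.
\end{proof}

\section{Packing exponents and type and cotype}

\subsection{Single tile packing}

We recall the definitions from \cite[Section 2]{DP}. A \emph{tile} $u=(I_u,\xi_u)$ consists of a standard dyadic interval, with centre $c_u$ and length $\ell_u$, and a frequency $\xi_u\in\R$. Let $\omega_u$ be the interval of length $1/\ell_u$ with centre $\xi_u$. For an interval $\omega$, let $\cM_\omega$ be the set of $m\in C^{130}(\R)$ supported in $\omega$ with $|\omega|^k\|m^{(k)}\|_\infty\le1$ for $0\le k\le130$. The \emph{size} of $f$ on $u$ is
\[
\mathsf s(u;f)=\sup_{m\in\cM_{\omega_u}}\ \sup_{x\in\R}\ \lb(x-c_u)/\ell_u\rb^{-100}\|T_mf(x)\| .
\]
In \cite{DP,SS} the weight is replaced by band-limited functions comparable to it, which changes the size by at most a constant factor. A finite family $\cU$ of tiles is \emph{strongly disjoint} if for distinct $u,v\in\cU$,
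\[
\ell_v\le\ell_u\ \text{ and }\ |\xi_u-\xi_v|\le10/\ell_v\quad\Longrightarrow\quad I_v\cap3I_u=\emptyset .
\]
The space $X$ has the \emph{single tile packing property} $\SP_q$, $2\le q<\infty$, if \eqref{eq:intro} holds whenever $\|f\|\le\one_F$, $\cU$ is strongly disjoint, and $\mathsf s(u;f)\ge\lambda$ for all $u\in\cU$. The infimum of such $q$ is denoted by $\qsp(X)$.

We will use two results of \cite{SS}. If $X$ has $\SP_q$, then
\begin{enumerate}[(S1)]
\item $X$ has martingale cotype $s$ for all $s>q$ \cite[Proposition 4.2]{SS};
\item the estimate \eqref{eq:count} holds with $s=q$ \cite[Lemma 3.1]{SS}.
\end{enumerate}

\subsection{Statement of the main results}

\begin{theorem}[Characterization of the packing exponent]\label{thm:packing}
Let $X$ be a Banach space and $q_0\in[2,\infty)$. The following assertions are equivalent:
\begin{enumerate}[$(1)$]
\item $X$ has martingale cotype $q$ and Fourier type $q'$ for every $q>q_0$.
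\item $X$ has $\SP_q$ for every $q>q_0$.
\end{enumerate}
In other words, $\qsp(X)=\max\{\qmc(X),\qf(X)\}$.
\end{theorem}

\begin{theorem}[The possible indices]\label{thm:range}
Let $p\in(1,2]$ and $q,s\in[2,\infty)$. The following assertions are equivalent:
\begin{enumerate}[$(1)$]
\item $\frac1{p'}+\frac1q-\frac12\le\frac1s\le\min\{\frac1{p'},\frac1q\}$.
\item There is a UMD space $X$ with $p(X)=p$, $q(X)=\qmc(X)=q$ and $\qf(X)=\qsp(X)=s$.
\item There is a Banach space $X$ with $p(X)=p$, $\qmc(X)=q$ and $\qsp(X)=s$.
\item There is a Banach space $X$ with $p(X)=p$, $q(X)=q$ and $\qf(X)=s$.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}[(i)]
\item Both indices in Theorem \ref{thm:packing} are needed. For $X=\ell^r$ with $1<r<2$ we have $\qmc(X)<\qf(X)$. A nonreflexive space of nontrivial type (see \cite{Pis}) has $\qmc(X)=\infty$, while $\qf(X)<\infty$ by \cite{Bou82}.
\item If $X$ is UMD, then $\qsp(X)=\qf(X)$ by Facts \ref{facts}(a).
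\item We claim no novelty for the implication $(4)\Rightarrow(1)$ in Theorem \ref{thm:range}; for such relations between Fourier type, type and cotype see \cite{Bou88,GKKT}. The implication $(1)\Rightarrow(2)$ shows that there are no further restrictions.
\end{enumerate}
\end{remark}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:packing} $(2)\Rightarrow(1)$]
Martingale cotype follows from (S1), and Fourier type follows from (S2) and Lemma \ref{lem:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:packing} $(1)\Rightarrow(2)$]
Assume $X$ has martingale cotype $q$ and Fourier type $q'$, and let $s>q$. We prove $\SP_s$. Let $\|f\|\le\one_F$, and let $\cU$ be strongly disjoint with $\mathsf s(u;f)\ge\lambda$ for all $u\in\cU$. For $\cV\subseteq\cU$ write $S(\cV)=\sum_{u\in\cV}\ell_u$ and $G(\cV)=\bigcup_{u\in\cV}I_u$.

\emph{Step 1: Reduction to a bounded number of tiles above each point.}
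Let $\phi$ be a real even Schwartz function whose multiplier equals one on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. Put $\phi_u(y)=\ell_u^{-1}\phi(y/\ell_u)e^{i\xi_uy}$. For $m\in\cM_{\omega_u}$ we have $T_mf=T_m(\phi_u*f)$, and the kernel of $T_m$ is bounded by $C\ell_u^{-1}\lb y/\ell_u\rb^{-130}$. Hence for each $u$ there are $x_u\in\R$ and $D\in\{1,2,4,\dots\}$ with
\[
|x_u-c_u|\le D\ell_u,\qquad\|\phi_u*f(x_u)\|\ge\mu:=c\lambda D^{100}.
\]
Let $\cU_D$ be the set of tiles with a given $D$, and assume it is nonempty. Then $\mu\lesssim1$, so $\sigma:=D^2/\mu$ satisfies $\sigma\gtrsim D^2$. Put
\[
n=\lceil C_1\sigma^s\rceil,\qquad\eps=\frac{1-q/s}{q+5}<\frac17 .
\]
If $C_1$ is large, then $n\ge\max\{D^2,\sigma\}$, and $n$ exceeds any prescribed constant. We will show that for large $C_1$, every $\cV\subseteq\cU_D$ of height at most $n$ satisfies
\begin{equation}\label{eq:claim}
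S(\cV)\le\frac n2\min\{|F|,|G(\cV)|\}.
\end{equation}
This implies the theorem. Indeed, let $\cV_i$ be the set of tiles of $\cU_D$ with rank in $(in,(i+1)n]$. Every point of $G(\cV_{i+1})$ lies in $n$ of the intervals from $\cV_i$, so $n|G(\cV_{i+1})|\le S(\cV_i)$. By \eqref{eq:claim}, $|G(\cV_i)|\le2^{-i}|F|$ for $i\ge1$, and then
\[
S(\cU_D)\le n|F|\lesssim\sigma^s|F|\lesssim D^{-98s}\lambda^{-s}|F| .
\]
The right-hand side is summable over $D$.

\emph{Step 2: Enlarging the spatial intervals.}
Let $N=n^3$, and let $A$ be the power of two in $[12Dn^\eps,24Dn^\eps)$. Then $A\le n$. The interval with centre $c_u$ and radius $2Dn^\eps\ell_u$ has length at most $A\ell_u/3$. It is therefore contained in an interval $Q_u$ of length $A\ell_u$ from one of the three dyadic grids
\[
\{2^k([0,1)+i+(-1)^k\alpha):k,i\in\Z\},\qquad\alpha\in\{0,\tfrac13,\tfrac23\}.
\]
We may assume that the same grid serves for all $u\in\cV$, provided we prove \eqref{eq:claim} with $n/6$ in place of $n/2$. Put
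\[
\tilde\omega_u=[\xi_u-\ell_u^{-1},\xi_u+\ell_u^{-1}],\qquad\varphi_u(y)=\frac{\overline{\phi_u(x_u-y)}}{A\|\phi\|_\infty}.
\]
Since $\operatorname{dist}(x_u,\R\setminus Q_u)\ge n^\eps\ell_u$, the packets $P_u=(Q_u,\tilde\omega_u,\varphi_u)$ satisfy (P1) and (P2), with constants $C_M$ depending only on $\eps$ and $\phi$. Moreover, $\|f_{P_u}\|\gtrsim\mu/A$.

\emph{Step 3: Restoring disjointness.}
Write $S=S(\cV)$. The set $E_0$ on which $\sum_{u\in\cV}\one_{Q_u}>N$ has measure at most $AS/N\le S/n^2$.

For $u\in\cV$, let $h_u$ be the sum of $\one_{Q_v}$ over all $v\in\cV$ such that $Q_v\subseteq Q_u$ and $3\tilde\omega_v$ meets $3\tilde\omega_u$. These tiles satisfy $|\xi_v-\xi_u|\le6/\ell_v$. By strong disjointness, those with $\xi_v\ge\xi_u$ have pairwise disjoint intervals $I_v$, and so do those with $\xi_v<\xi_u$. Hence $\sum_{Q_v\subseteq Q}|Q_v|\le2A|Q|$ for every $Q$ in the grid, where $v$ runs over these tiles. Iterating Chebyshev's inequality over the ranks, as in the John--Nirenberg lemma, we get
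\[
|\{h_u>4Ak\}|\le2^{-k}|Q_u|,\qquad k\ge1.
\]
Let $\Theta=4A\lceil n^\eps\rceil$ and $E=E_0\cup\bigcup_u\{h_u>\Theta\}$. For large $n$,
\[
|E|\le\big(n^{-2}+A2^{-n^\eps}\big)S\le\frac S{2n}.
\]
Discard the tiles with $Q_u\subseteq E$. As $\cV$ has height at most $n$, their total length is at most $n|E|\le S/2$.

The remaining intervals $Q_u$ have height at most $N$, since otherwise one of them would lie in $E_0$. Also, no point lies in more than $\Theta$ of the remaining rectangles $Q_u\times3\tilde\omega_u$. Otherwise, if $Q_u$ is the largest and $Q_v$ the smallest of the intervals involved, we would have $h_u>\Theta$ on $Q_v$. By a theorem of Asplund and Gr\"unbaum \cite{AG}, a finite family of axis-parallel rectangles which covers no point more than $\Theta$ times is a union of $O(\Theta^2)$ families of pairwise disjoint rectangles. So the remaining packets can be divided into $O(\Theta^2)$ families, each of which is an $N$-system.

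\emph{Step 4: Proof of \eqref{eq:claim}.}
By the weak type inequality for the maximal function, $|\bigcup_uQ_u|\lesssim A|G(\cV)|$. Proposition \ref{prop:main} therefore gives
\[
SA\Big(\frac\mu A\Big)^q\lesssim\Theta^2n^\eps\min\{|F|,A|G(\cV)|\}+n^{-2q-1}AS .
\]
Since $\mu/A\ge(\sigma A)^{-1}\ge n^{-2}$, the last term can be absorbed on the left when $n$ is large. Using $D^{q+2}\mu^{-q}\le\sigma^q$ and the choice of $\eps$, we arrive at
\begin{align*}
S&\lesssim A^{q+2}n^{3\eps}\mu^{-q}\min\{|F|,|G(\cV)|\}\\
&\lesssim n^{1-q/s}\sigma^q\min\{|F|,|G(\cV)|\}\le C_1^{-q/s}\,n\min\{|F|,|G(\cV)|\}.
\end{align*}
The implied constants do not depend on $C_1$, so \eqref{eq:claim} holds for large $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range} $(1)\Rightarrow(2)$]
For $n\ge1$ and $x=(x_j)_{j=0}^{n-1}\in\C^n$ put $\Lambda_kx=\sum_je^{2\pi ijk/n}x_j$. Let $E_n$ and $F_n$ be $\C^n$ with the norms
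\[
\|x\|_{E_n}=\Big(\sum_{j=0}^{n-1}|x_j|^{s'}\Big)^{1/s'},\qquad\|x\|_{F_n}=\Big(\frac1n\sum_{k=0}^{n-1}|\Lambda_kx|^s\Big)^{1/s}.
\]
Let $X_0$ and $X_1$ be the $\ell^2$-sums of the spaces $E_n$ and $F_n$, respectively. They form an interpolation couple inside $\prod_n\C^n$, and they are isometric to subspaces of $\ell^2(\ell^{s'})$ and $\ell^2(\ell^s)$. Both are UMD and have Fourier type $s'$. The space $X_0$ has type $s'$ and martingale cotype $2$, whereas $X_1$ has type $2$ and martingale cotype $s$.

As $\frac1s\le\frac1{p'}\le\frac12$, there is $\vartheta\in[0,1]$ with $\frac1{p'}=\frac{1-\vartheta}s+\frac\vartheta2$. Let $Z=[X_0,X_1]_\vartheta$, where $Z=X_\vartheta$ if $\vartheta\in\{0,1\}$. By Facts \ref{facts}(c), $Z$ is UMD and has Fourier type $s'$, type $p$ and martingale cotype $\tilde q$, where
\[
\frac1{\tilde q}=\frac{1-\vartheta}2+\frac\vartheta s=\frac12+\frac1s-\frac1{p'}\ge\frac1q .
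\]

We show that $\qf(Z)=s$. The unit vectors $e_j$ of $\C^n$ have norm one in both $E_n$ and $F_n$, and each $\Lambda_k$ has norm at most $n^{1/s}$ on both spaces. By interpolation, the same upper bounds hold in the $n$-th block of $Z$. Let $g:\T\to Z$ take the value $e_j$ on $[2\pi j/n,2\pi(j+1)/n)$. Then $\|g\|_\infty\le1$, and for $1\le k\le n/2$,
\[
n^{1/s}\|\hat g(k)\|_Z\ge|\Lambda_k\hat g(k)|=\frac{\sin(\pi k/n)}{\pi k/n}\ge\frac2\pi .
\]
If $Z$ has Fourier type $t'$, it follows that $n^{1-t/s}$ is bounded in $n$. Hence $t\ge s$.

Finally, let $X=Z\oplus\ell^p\oplus\ell^q$. By Facts \ref{facts}(a) and (b), this is a UMD space with $p(X)=p$, $q(X)=\qmc(X)=q$ and $\qf(X)=\max\{s,p',q\}=s$. By Theorem \ref{thm:packing}, $\qsp(X)=s$.
\end{proof}

\begin{proof}[Proof of the remaining implications of Theorem \ref{thm:range}]
Clearly (2) implies (3) and (4). To return to (1), we show that every space with $p(X)>1$ satisfies
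\begin{equation}\label{eq:indices}
\frac1{p(X)'}+\frac1{q(X)}-\frac12\le\frac1{\qf(X)}\le\min\Big\{\frac1{p(X)'},\frac1{q(X)}\Big\}.
\end{equation}
The second inequality follows from Facts \ref{facts}(a). For the first, suppose $X$ has type $p_1$ and cotype $q_1$ with $\frac1t:=\frac1{p_1'}+\frac1{q_1}-\frac12>0$. Let $\|g\|_\infty\le1$, and let $\|\hat g(k)\|>\lambda$ for $n$ values of $k$. Choose norming functionals $x_k^*$ for these coefficients. Their span has dimension at most $n$, so Facts \ref{facts}(d) and orthogonality give
\[
n\lambda\le\Big\|\sum_kx_k^*e^{-ik\cdot}\Big\|_{L^2(\T;X^*)}\lesssim n^{\frac1{p_1}-\frac1{q_1}+\frac12}=n^{1-\frac1t}.
\]
Thus \eqref{eq:count} holds with exponent $t$, and $\qf(X)\le t$ by Lemma \ref{lem:weak}. This proves \eqref{eq:indices}, and hence $(4)\Rightarrow(1)$.

If (3) holds, then $s=\max\{q,\qf(X)\}$ by Theorem \ref{thm:packing}, and so $s\ge\max\{q,p'\}$. Since $q(X)\le q$ and $p'\ge2$, both $1/\qf(X)$ and $1/q$ are at least $\frac1{p'}+\frac1q-\frac12$. This proves $(3)\Rightarrow(1)$.
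\end{proof}

\section{Applications}

We first return to the question from the introduction, and then turn to Fourier multipliers.

\subsection{The formula of Shakhmurov and Shahmurov}

For a superreflexive space we have $p(X)>1$, and $\qmc(X)$ and $\qf(X)$ are finite (see \cite{Bou82,Pis}). The difference between the two outer expressions in Theorem \ref{thm:range}(1) equals $\frac12-\max\{\frac1{p'},\frac1q\}$. This gives the following.

\begin{corollary}\label{cor:formula}
Let $p\in(1,2]$ and $q\in[2,\infty)$, and consider the superreflexive spaces with $p(X)=p$ and $\qmc(X)=q$.
\begin{enumerate}[$(1)$]
\item If $p=2$ or $q=2$, then \eqref{eq:conj} holds for all these spaces. In every other case it fails for some UMD space among them.
\item If $\frac1p-\frac1q<\frac12$, then the largest value of $\qsp(X)$ is $(\frac12-\frac1p+\frac1q)^{-1}$.
\item If $\frac1p-\frac1q\ge\frac12$, then $\qsp(X)$ takes every value in $[\max\{p',q\},\infty)$.
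\end{enumerate}
\end{corollary}

\begin{example}\
\begin{enumerate}[(i)]
\item For $p=\frac32$ and $q=3$, formula \eqref{eq:conj} predicts the exponent $3$. The exponents which actually occur fill the interval $[3,6]$. For $p=\frac43$ and $q=4$ they fill $[4,\infty)$.
\item Suppose $X$ has a closed subspace $Y$ such that $Y$ and $X/Y$ are isomorphic to Hilbert spaces. By \cite{ELP}, $p(X)=\qmc(X)=2$. Hence $\qsp(X)=2$, which extends the value found in \cite{SS} for the Kalton--Peck space to all twisted Hilbert spaces.
\end{enumerate}
\end{example}

\subsection{A smooth Rubio de Francia inequality}

Deng, Lorist and Veraar \cite[Problem 1]{DLV} ask for a geometric description of the spaces which satisfy a Rubio de Francia inequality with $\ell^s$-sums of norms. They use sharp frequency cut-offs, which force the UMD property and are not treated here. For smooth cut-offs we have the following characterization.

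\begin{corollary}\label{cor:rdf}
Let $X$ be a Banach space and $q_0\in[2,\infty)$. Then $\max\{\qmc(X),\qf(X)\}\le q_0$ if and only if for every $s>q_0$,
\begin{equation}\label{eq:rdf}
\sum_{J\in\mathcal J}\|T_{m_J}f\|_s^s\lesssim_s\|f\|_s^s
\end{equation}
uniformly over all families $\mathcal J$ of bounded intervals whose doubles $2J$ are pairwise disjoint, and all $m_J\in\cM_J$.
\end{corollary}

\begin{proof}
Assume the bound on the indices. We follow the argument of \cite[Proposition 4.2]{SS}. Let $\ell_J$ be the power of two with $100\le\ell_J|J|<200$. By a partition of unity with boundedly many terms, we may assume that $m_J\in\cM_{\omega}$ for an interval $\omega$ of length $1/\ell_J$ with centre $\xi_J\in J$. For $J\ne J'$ we have $|\xi_J-\xi_{J'}|\ge50/\min\{\ell_J,\ell_{J'}\}$. So the tiles $(I,\xi_J)$ with $|I|=\ell_J$ split into two strongly disjoint families, according to the parity of the position of $I$. If $\|f\|\le\one_F$ and $q>q_0$, Theorem \ref{thm:packing} gives
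\[
\sum_J|\{\|T_{m_J}f\|>\lambda\}|\lesssim\lambda^{-q}|F| .
\]
The left-hand side vanishes for large $\lambda$. Hence $\sum_J\|T_{m_J}f\|_s^s\lesssim|F|$ for all $s>q_0$, and \eqref{eq:rdf} follows by real interpolation.

Conversely, assume \eqref{eq:rdf}. Any $\psi\in C_c^\infty(\R\setminus\{0\})$ is a finite sum of multiples of symbols in classes $\cM_J$ for which the intervals $2^j(2J)$, $j\in\Z$, are disjoint. So $X$ has martingale cotype $s$ by Facts \ref{facts}(e). Next let $\mathcal J=\{[k-\frac18,k+\frac18]:k\in\Z\}$, and let $m_J$ equal a fixed positive constant on $\frac12J$. Apply \eqref{eq:rdf} to $\chi g$, where $g\in L^\infty(\T;X)$ and $\chi\neq0$ is a Schwartz function with spectrum in $[-\frac1{20},\frac1{20}]$. This gives $\|\hat g\|_{\ell^s}\lesssim\|g\|_\infty$, and Lemma \ref{lem:weak} yields $\qf(X)\le s$.
\end{proof}

Our arguments lose an arbitrarily small amount in the exponent, and they produce no equivalent norm. This leaves two questions.

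\begin{problem}
Let $X$ have martingale cotype $q$ and Fourier type $q'$.
\begin{enumerate}[(i)]
\item Does $X$ have $\SP_q$?
\item Given $s>q$, does $X$ have an equivalent norm which satisfies Clarkson's inequality $\|x\|^s+\|y\|^s\le\frac12(\|x+y\|^s+\|x-y\|^s)$?
\end{enumerate}
\end{problem}

\begin{thebibliography}{99}

\bibitem{AU} A.~Amenta and G.~Uraltsev, \emph{Banach-valued modulation invariant Carleson embeddings and outer-$L^p$ spaces: the Walsh case}, J. Fourier Anal. Appl. \textbf{26} (2020).

\bibitem{AG} E.~Asplund and B.~Gr\"unbaum, \emph{On a coloring problem}, Math. Scand. \textbf{8} (1960), 181--188.

\bibitem{Bou82} J.~Bourgain, \emph{A Hausdorff--Young inequality for $B$-convex Banach spaces}, Pacific J. Math. \textbf{101} (1982), 255--262.

\bibitem{Bou88} J.~Bourgain, \emph{Vector-valued Hausdorff--Young inequalities and applications}, Geometric aspects of functional analysis (1986/87), Lecture Notes in Math. 1317, Springer, 1988, 239--249.

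\bibitem{CJOW} J.~Chang, Y.~Jiao, A.~Os\k{e}kowski and L.~Wu, \emph{A variation norm Carleson theorem for Walsh--Fourier series in UMD spaces}, arXiv:2611.40923.

\bibitem{DLV} C.~Deng, E.~Lorist and M.~Veraar, \emph{Operator-valued Fourier multipliers of bounded $s$-variation}, arXiv:2601.04803.

\bibitem{DP} F.~Di Plinio, \emph{Carleson's theorem in every UMD space}, arXiv:2612.09966.

\bibitem{ELP} P.~Enflo, J.~Lindenstrauss and G.~Pisier, \emph{On the ``three space problem''}, Math. Scand. \textbf{36} (1975), 199--210.

\bibitem{GKKT} J.~Garc\'ia-Cuerva, K.~S. Kazarian, V.~I. Kolyada and J.~L. Torrea, \emph{Vector-valued Hausdorff--Young inequality and applications}, Russian Math. Surveys \textbf{53} (1998), 435--513.

\bibitem{GT} B.~Green and T.~Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. \textbf{167} (2008), 481--547.

\bibitem{HL} T.~Hyt\"onen and M.~Lacey, \emph{Pointwise convergence of vector-valued Fourier series}, Math. Ann. \textbf{357} (2013), 1329--1361.

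\bibitem{HNVW1} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach spaces, Vol.~I}, Springer, 2016.

\bibitem{HNVW2} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach spaces, Vol.~II}, Springer, 2017.

\bibitem{KRT} H.~K\"onig, J.~R. Retherford and N.~Tomczak-Jaegermann, \emph{On the eigenvalues of $(p,2)$-summing operators and constants associated with normed spaces}, J. Funct. Anal. \textbf{37} (1980), 88--126.

\bibitem{LT97} M.~Lacey and C.~Thiele, \emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. \textbf{146} (1997), 693--724.

\bibitem{LT00} M.~Lacey and C.~Thiele, \emph{A proof of boundedness of the Carleson operator}, Math. Res. Lett. \textbf{7} (2000), 361--370.

\bibitem{MTX} T.~Mart\'inez, J.~L. Torrea and Q.~Xu, \emph{Vector-valued Littlewood--Paley--Stein theory for semigroups}, Adv. Math. \textbf{203} (2006), 430--475.

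\bibitem{Pis} G.~Pisier, \emph{Martingales in Banach spaces}, Cambridge University Press, 2016.

\bibitem{RdF} J.~L. Rubio de Francia, \emph{A Littlewood--Paley inequality for arbitrary intervals}, Rev. Mat. Iberoamericana \textbf{1} (1985), no.~2, 1--14.

\bibitem{SA} R.~Seidel and C.~R. Aragon, \emph{Randomized search trees}, Algorithmica \textbf{16} (1996), 464--497.

\bibitem{SS} V.~Shakhmurov and R.~Shahmurov, \emph{When do vector-valued Fourier series converge almost everywhere?}, arXiv:2612.23591.

\end{thebibliography}

\end{document}
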